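\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand*{\CH}{\mathbb{C}}
\newcommand*{\LH}{\mathbb{L}}
\newcommand*{\HH}{\mathcal{H}}
\newcommand*{\Lip}{\mathcal{L}}
\newcommand*{\red}{\mathsf{r}}
\newcommand*{\Irr}{\mathsf{Irr}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Compact quantum metric spaces without rapid decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58B34, 46L67, 20F67}

\begin{abstract}
We associate a Dirac operator to a length function on a discrete quantum group by taking the discrete gradient of the squared length.
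Under a quantum version of the four point inequality of CAT(0) geometry, together with a weak form of geodesicity, we prove that double commutators
with this operator define a compact quantum metric space, uniformly over all matrix levels. Neither rapid decay nor unimodularity is needed.
The theorem covers all $q$-deformations of compact semisimple Lie groups, the free orthogonal and unitary quantum groups of quantum dimension
greater than two, and all CAT(0) groups. We also show that in general one can use neither single commutators nor the length operator itself.
\end{abstract}

\maketitle

\section{Introduction}

A spectral triple $(\mathcal{A},\HH,D)$ measures distances between states by means of the seminorm $\|[D,a]\|$. If the resulting metric induces
the $w^*$-topology, one has a compact quantum metric space in the sense of Rieffel \cite{Rieffel}. The oldest noncommutative test case is due to
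Connes \cite{Connes}, who took for $D$ the operator of multiplication by a length function on a discrete group. For word lengths the metric property
holds for hyperbolic groups \cite{OR} and for groups of polynomial growth \cite{CR}, and it fails for certain wreath products \cite{Klisse}.
Antonescu and Christensen \cite{AC} showed that it holds for all groups of rapid decay, provided the commutator is iterated sufficiently often.

Bhowmick, Voigt and Zacharias \cite{BVZ} carried the latter result over to discrete quantum groups. Their main concern was the non-unimodular case,
which includes the duals of $q$-deformations. To reach it they twisted both Vergnioux's property RD \cite{Vergniouxrd} and the iterated commutator
by the modular function. This approach meets serious obstacles. The twisted property RD fails for all non-amenable non-unimodular free orthogonal
quantum groups \cite{BVY}, and the twisted seminorm is infinite on a generator already for $SU_q(2)$, see remark \ref{remtwist}. Among later work,
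the positive results of Austad and Kyed \cite{AKquantum} concern the Kac case, and Kaad and Kyed \cite{KK} treat $SU_q(2)$ using twisted derivations.
Rapid decay is a demanding hypothesis for ordinary groups as well. For CAT(0) groups, the most general estimate we have found in the literature
is subexponential and requires a dimension assumption \cite{MTY}.

In this paper we remove rapid decay and unimodularity from the picture by changing the operator. Let $l$ be a length function on a discrete quantum
group $G$, and let $u$ be a finite dimensional corepresentation. The space $l^2(G)\otimes\HH_u$ decomposes according to the pairs $(\alpha,\beta)$
of irreducible corepresentations with $\beta\subset\alpha\otimes u$. We let $D$ act on such a summand by
$$
\tfrac12\bigl(l(\beta)^2-l(\alpha)^2\bigr)+\kappa\, l(\alpha).
$$
The first term is the discrete gradient of $l^2/2$, in analogy with the dual Dirac operator of a manifold of nonpositive curvature. The
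constant $\kappa\geq0$ only serves to make the resolvent compact. For $SU_q(2)$ we may take $\kappa=0$, and then $D$ is the isospectral Dirac
operator of \cite{DLSSV}.

Our main result, theorem \ref{main}, says that $\|[D,[D,a]]\|$ is a Lip-norm as soon as $l$ satisfies two conditions, both of which depend only on the
tensor category of $G$. In fact we obtain a matrix compact quantum metric space in the sense of Kaad \cite{Kaad}. This stronger property fails for
the usual spectral triple of the free group \cite{AKproducts}. Verifying the two conditions gives the following.

\begin{theorem}\label{intro}
Let $G$ be one of the following.
\begin{enumerate}
\item[a)] The dual of the $q$-deformation of a compact connected semisimple Lie group, for $0<q<1$, or of any compact quantum group monoidally
equivalent to it.
\item[b)] The dual of a free orthogonal or free unitary quantum group whose fundamental corepresentation has quantum dimension greater than $2$.
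\item[c)] A discrete group acting properly and cocompactly by isometries on a proper CAT(0) space.
\end{enumerate}
Then there are $l$, $u$ and $\kappa$ such that $(\CH[G],l^2(G)\otimes\HH_u,D)$ is a spectral triple, and the seminorm $\|[D,[D,a]]\|$ is finite
on $\CH[G]\subset C^*_\red(G)$ and makes it a matrix compact quantum metric space.
\end{theorem}

Part a) includes the quantum permutation groups $S_N^+$ for $N\geq5$, see \cite{DRVV}. Part c) includes the cocompact lattices in real and $p$-adic
semisimple algebraic groups of any rank. In contrast to \cite{AC} and \cite{BVZ}, the number of commutators does not depend on $G$.

Both the change of operator and the second commutator are necessary in this generality. We show in theorem \ref{sharp} that for non-unimodular free
orthogonal quantum groups of size at least $3$ the seminorm $\|[D,a]\|$ gives a state space of infinite diameter, and that the same is true of
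every iterated commutator with every length function. For CAT(0) groups we do not decide whether a single commutator suffices. We prove only that it
controls the norm up to a logarithmic factor.

The proof uses a quantum Markov chain which pushes any state towards the trivial corepresentation. At length $r$, one step of the chain
disturbs $a$ by $O(r^{-2})\|[D,[D,a]]\|$, and these errors are summable. The estimate for one step is the IMS localisation formula \cite{CFKS}.
The idea of passing from small commutators to approximation by local operators comes from coarse geometry, see \cite{SZ}. The reduction of commutator
bounds to estimates on triple tensor products follows Neshveyev and Tuset \cite{NTDirac}. As a by-product the algebras $C^*_\red(G)$ in
theorem \ref{intro} are exact. For free orthogonal quantum groups this is due to Vaes and Vergnioux \cite{VV}. For CAT(0) groups it is a recent theorem
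of Peteranderl and Stadler \cite{PS}, whose proof also uses partitions of unity.

The paper is organised as follows. Section \ref{secprelim} fixes our conventions for quantum groups. In section \ref{sectriples} we introduce the two
conditions on $l$ and construct the spectral triples, and in section \ref{secexamples} we check the conditions for the examples above.
Section \ref{seccqms} recalls compact quantum metric spaces and contains two estimates for our seminorms. The main theorem is proved in
section \ref{seclip}, and the negative results in section \ref{secsharp}.

A word on notation. Inner products are linear in the second variable, and $\LH(\HH)$ is the algebra of bounded operators on $\HH$. A linear map and its
entrywise extensions to matrices are denoted by the same symbol. The letter $C$ stands for constants which may change from line to line. They never depend
on the size of the matrices.

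\section{Preliminaries}\label{secprelim}

We use the conventions of \cite{BVZ}, and refer to \cite{NTbook}, \cite{Woronowicz} for the standard facts below.

Let $G$ be a discrete quantum group. We write $\CH[G]\subset C^*_\red(G)$ for its group algebra and $h$ for the Haar state, and we view $\CH[G]$ as a
subspace of the GNS-space $l^2(G)$. All corepresentations $w\in\LH(\HH_w)\otimes\CH[G]$ are unitary and finite dimensional. We choose representatives for
the set $\Irr(G)$ of irreducible classes, and denote the trivial one by $\epsilon$. The matrix coefficients
$w_{\xi,\eta}=(\langle\xi,\,\cdot\,\eta\rangle\otimes\id)(w)$ satisfy $v_{\xi',\eta'}w_{\xi,\eta}=(v\otimes w)_{\xi'\otimes\xi,\eta'\otimes\eta}$.
We write $P^w_\beta\in\End(w)$ for the isotypic projection of type $\beta$. For a function $f$ on $\Irr(G)$ we set $f_w=\sum_\beta f(\beta)P_\beta^w$.

Let $F=F_w$ be the modular matrix of $w$ and $d(w)=\Tr(F)$ the quantum dimension. In an orthonormal basis with $Fe_i=F_ie_i$ we have
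\begin{equation}\label{modular}
\sum_iF_i\,w_{ij}w_{ik}^*=\delta_{jk}F_j,\qquad h(w_{ij}^*x)=F_i^{-1}F_j^{-1}h(xw_{ij}^*)
\end{equation}
for $x\in\CH[G]$. By the Schur orthogonality relations, the assignment
\begin{equation}\label{peterweyl}
\alpha_{\xi,\eta}\mapsto d(\alpha)^{-1/2}\,\overline{F^{-1/2}\xi}\otimes\eta
\end{equation}
identifies $l^2(G)$ with $\bigoplus_{\alpha\in\Irr(G)}\overline{\HH}_\alpha\otimes\HH_\alpha$. Let $p_\alpha$ be the projection onto the summand
of $\alpha$.

Now fix a corepresentation $u$. We let $P_{\alpha\beta}$ be the projection on $l^2(G)\otimes\HH_u$ which equals $1\otimes P_\beta^{\alpha\otimes u}$
on $\overline{\HH}_\alpha\otimes\HH_\alpha\otimes\HH_u$ and vanishes on the other summands. These projections are mutually orthogonal and sum to $1$.
Consider the state $\omega=d(u)^{-1}\Tr(F_u\,\cdot\,)$ on $\LH(\HH_u)$ and the right multiplication operator
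$$
R(x\otimes e_j)=\sum_iF_i\,xu_{ij}\otimes e_i,\qquad x\in\CH[G].
$$

\begin{lemma}\label{right}
\begin{enumerate}
\item[a)] $R$ extends to an isometry of $l^2(G)\otimes\HH_u$ commuting with $a\otimes1$ for all $a\in\CH[G]$.
\item[b)] The range of $RP_{\alpha\beta}$ is contained in $p_\beta l^2(G)\otimes\HH_u$.
\item[c)] We have $(\id\otimes\omega)(P_{\alpha\beta})=\pi(\alpha,\beta)p_\alpha$ for scalars $\pi(\alpha,\beta)\geq0$ with
$\sum_\beta\pi(\alpha,\beta)=1$. If $\beta\subset\alpha\otimes u$, then $\pi(\alpha,\beta)\geq d(u)^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Clearly $R$ commutes with left multiplication. By \eqref{modular},
\begin{align*}
\langle R(x\otimes e_j),R(y\otimes e_k)\rangle&=\sum_iF_i^2\,h(u_{ij}^*x^*yu_{ik})\\
&=F_j^{-1}\sum_iF_i\,h(x^*yu_{ik}u_{ij}^*)=\delta_{jk}h(x^*y).
\end{align*}

b) The image under $R$ of the range of $P_{\alpha\beta}$ is spanned by the vectors $\sum_iF_i(\alpha\otimes u)_{\xi\otimes e_i,\zeta}\otimes e_i$
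with $\xi\in\HH_\alpha$ and $\zeta$ in the range of $P_\beta^{\alpha\otimes u}$. The matrix coefficients occurring here belong to $\beta$.

c) The first formula in \eqref{modular} says that $(\omega\otimes\id)(u(X\otimes1)u^*)=\omega(X)1$ for $X\in\LH(\HH_u)$. The intertwiner
$P=P_\beta^{\alpha\otimes u}$ satisfies $\alpha_{13}^*P_{12}\alpha_{13}=u_{23}P_{12}u_{23}^*$. Applying $\omega$ to the second leg shows that
$(\id\otimes\omega)(P)$ commutes with $\alpha$, so it is a scalar. Evaluating the state $d(\alpha)^{-1}\Tr(F_\alpha\,\cdot\,)$ on it gives
$$
\pi(\alpha,\beta)=\frac{N d(\beta)}{d(\alpha)d(u)},
$$
where $N$ is the multiplicity of $\beta$ in $\alpha\otimes u$. If $N\geq1$, then $\alpha\subset\beta\otimes\overline{u}$ and
hence $d(\alpha)\leq d(\beta)d(u)$.
\end{proof}

\section{Spectral triples from squared length functions}\label{sectriples}

A length function is a map $l:\Irr(G)\to[0,\infty)$ with $l(\epsilon)=0$ and $l(\overline{\alpha})=l(\alpha)$, such that
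$l(\gamma)\leq l(\alpha)+l(\beta)$ whenever $\gamma\subset\alpha\otimes\beta$. It is proper if its sublevel sets are finite and it vanishes only
at $\epsilon$. We write $L=\sum_\alpha l(\alpha)p_\alpha$ for the length operator on $l^2(G)$. Note that $|l(\beta)-l(\alpha)|\leq\|l_u\|$
if $\beta$ is contained in $\alpha\otimes u$ or in $u\otimes\alpha$.

\begin{definition}\label{defadm}
Let $l$ be a proper length function and $u$ a corepresentation. The pair $(l,u)$ is called admissible if the following two conditions hold.
\begin{enumerate}
\item[a)] (Descent condition) There is $c>0$ such that for every $\alpha\neq\epsilon$ in $\Irr(G)$ there is an irreducible
$\alpha^-\subset\alpha\otimes u$ with
$$
l(\alpha^-)^2\leq l(\alpha)^2-2c\,l(\alpha).
$$
\item[b)] (Four point condition) For every corepresentation $v$, the operators
$$
A=l^2_{v\otimes\alpha\otimes u}-l^2_{v\otimes\alpha}\otimes1,\qquad B=1\otimes l^2_{\alpha\otimes u}-l(\alpha)^2
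$$
on $\HH_v\otimes\HH_\alpha\otimes\HH_u$ satisfy $\sup_{\alpha\in\Irr(G)}(\|A-B\|+\|[A,B]\|)<\infty$.
\end{enumerate}
\end{definition}

The descent condition implies $l(\alpha)\geq2c$ and $l(\alpha^-)\leq l(\alpha)-c$ for $\alpha\neq\epsilon$. Admissibility is invariant under unitary
monoidal equivalence, and it is preserved if $u$ is replaced by $u\oplus\epsilon$.

Fix $\kappa\geq0$. \emph{If $\kappa>0$ we always assume that $u$ contains $\epsilon$.} We define a self-adjoint operator in $l^2(G)\otimes\HH_u$ by
$$
D=\sum_{\beta\subset\alpha\otimes u}D_{\alpha\beta}P_{\alpha\beta},\qquad D_{\alpha\beta}=\tfrac12\bigl(l(\beta)^2-l(\alpha)^2\bigr)+\kappa\,l(\alpha).
$$
We let $a\in\CH[G]$ act as $a\otimes1$ and write $\delta=[D,\,\cdot\,]$. Commutators are computed on the invariant core $\CH[G]\otimes\HH_u$.

\begin{prop}\label{triple}
If $(l,u)$ satisfies the four point condition, then $\delta(a)$ and $\delta^2(a)$ are bounded for all $a\in\CH[G]$. If moreover $\kappa>\|l_u\|$,
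then $(\CH[G],l^2(G)\otimes\HH_u,D)$ is a spectral triple.
\end{prop}

\begin{proof}
For a corepresentation $w$ set $D_w=\frac12(l^2_{w\otimes u}-l_w^2\otimes1)+\kappa\,l_w\otimes1$. For $\xi\in\HH_w$ let $j_\xi:\HH_w\to\CH[G]$ be the
map $\eta\mapsto w_{\xi,\eta}$. Then $D(j_\xi\otimes1)=(j_\xi\otimes1)D_w$. Indeed, this is the definition of $D$ if $w$ is irreducible, and the general
case follows by decomposing $w$.

Now regard a corepresentation $v$ as a unitary on $\HH_v\otimes l^2(G)\otimes\HH_u$, acting on the first two legs. Since
$v(\eta'\otimes\alpha_{\xi,\eta})=\sum_ie_i\otimes j_{e_i\otimes\xi}(\eta'\otimes\eta)$, the operators $v^*(1\otimes D)v$ and $1\otimes D$ act on the
summand of $\alpha$ as the identity of $\overline{\HH}_\alpha$ tensored with
$$
A'=D_{v\otimes\alpha}=\tfrac12A+E+\kappa\,l(\alpha)\qquad\text{and}\qquad B'=1\otimes D_\alpha=\tfrac12B+\kappa\,l(\alpha),
$$
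respectively. Here $E=\kappa(l_{v\otimes\alpha}-l(\alpha))\otimes1$ commutes with $A$ and has norm at most $\kappa\|l_v\|$. On this summand we
therefore have
\begin{equation}\label{commformula}
v^*\delta(v)=A'-B',\qquad v^*\delta^2(v)=(A'-B')^2-[A',B'].
\end{equation}
Since $A'-B'=\frac12(A-B)+E$ and $[A',B']=\frac14[A,B]+\frac12[E,B-A]$, both expressions are bounded uniformly in $\alpha$.

Finally, $\frac12(l(\beta)^2-l(\alpha)^2)\geq l(\alpha)(l(\beta)-l(\alpha))$ gives
\begin{equation}\label{lower}
D_{\alpha\beta}\geq(\kappa-\|l_u\|)\,l(\alpha).
\end{equation}
As $l$ is proper, $D$ has compact resolvent for $\kappa>\|l_u\|$.
\end{proof}

For $\kappa=0$, formula \eqref{commformula} shows that the four point condition for a given $v$ is equivalent to the boundedness of $\delta(v)$
and $\delta^2(v)$. By the Leibniz rule it is thus enough to check it for a family of corepresentations $v$ whose coefficients generate the
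algebra $\CH[G]$. One may also treat the irreducible summands of $u$ separately.

\section{Examples of admissible length functions}\label{secexamples}

We begin with ordinary groups, which explain the terminology.

\begin{prop}\label{excat}
Let $G$ be a discrete group acting properly and cocompactly by isometries on a proper CAT(0) space $X$. Then $G$ has an admissible pair.
\end{prop}

\begin{proof}
Write $|xy|$ for the distance in $X$. Fix $o\in X$ and $\rho>0$ such that every point is within $\rho$ of the orbit $Go$. Setting $l(e)=0$ and
$l(g)^2=|o\,go|^2+1$ for $g\neq e$ defines a proper length function. Let $u$ be the direct sum of the elements of the finite set
$S=\{s\in G\mid|o\,so|\leq2\rho+1\}$, viewed as one-dimensional corepresentations.

Let $g\neq e$ and $t=|o\,go|$. If $t\leq\rho+1$, then $g^{-1}\in S$ and we take $g^-=e$. Otherwise consider the point of the segment $[go,o]$ at
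distance $\rho+1$ from $go$, and choose $g^-$ such that $g^-o$ is within $\rho$ of it. Then $g^-\in gS$ and $|o\,g^-o|\leq t-1$. In both cases
$l(g^-)^2\leq l(g)^2-l(g)/2$.

For $v,g\in G$ and $s\in S$ the operators $A$ and $B$ are scalars, and
$$
A-B=l(vgs)^2-l(vg)^2-l(gs)^2+l(g)^2.
$$
Any four points of a CAT(0) space satisfy
$$
\bigl|\,|xy|^2-|xy'|^2-|x'y|^2+|x'y'|^2\bigr|\leq2\,|xx'|\,|yy'|,
$$
see \cite{BN}. Taking $x=v^{-1}o$, $x'=o$, $y=gso$ and $y'=go$ we get $|A-B|\leq2l(v)l(s)+2$.
\end{proof}

For $q$-deformations the braiding takes over the role of curvature. Let $K$ be a compact connected semisimple Lie group and $0<q<1$. The irreducible
representations of $K_q$ are labelled by the dominant weights $\lambda$ of $K$, with the classical fusion rules. Let $\rho$ be half the sum of the
positive roots, and set
$$
l(\lambda)^2=(\lambda,\lambda+2\rho).
$$
If $\nu\subset\lambda\otimes\mu$, then $l(\nu)^2\leq l(\lambda+\mu)^2=l(\lambda)^2+l(\mu)^2+2(\lambda,\mu)\leq(l(\lambda)+l(\mu))^2$. Hence $l$ is a
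proper length function on the dual of $K_q$. The universal $R$-matrix provides a braiding $\sigma_{v,w}:v\otimes w\to w\otimes v$ such that
\begin{equation}\label{ribbon}
\sigma_{v,w}^*\sigma_{v,w}=\sigma_{w,v}\sigma_{v,w}=q^{\,l^2_{v\otimes w}-l^2_v\otimes1-1\otimes l^2_w},
\end{equation}
see \cite{NTbook}, \cite{NTDirac}.

\begin{prop}\label{exq}
For a suitable $u$, the pair $(l,u)$ is admissible for the dual of $K_q$.
\end{prop}

\begin{proof}
Let $\mu_1,\dots,\mu_s$ be nonzero generators of the monoid of dominant weights of $K$, and let $u$ be the direct sum of their
conjugates $\overline{\mu}_j$. Given $\lambda=\sum n_i\mu_i\neq0$, choose $j$ with $n_j$ maximal and set $\lambda^-=\lambda-\mu_j$. Then
$\lambda^-\subset\lambda\otimes\overline{\mu}_j$ by Frobenius reciprocity. Inner products of dominant weights are nonnegative, so
$$
l(\lambda)^2-l(\lambda^-)^2=(\mu_j,\lambda)+(\mu_j,\lambda^-+2\rho)\geq n_j(\mu_j,\mu_j).
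$$
Since $l(\lambda)\leq n_j\sum_il(\mu_i)$, the descent condition follows.

For the four point condition we may assume that $u$ is irreducible. We have $\sigma_{v\otimes\alpha,u}=(\sigma_{v,u}\otimes1)X$ with
$X=1\otimes\sigma_{\alpha,u}$. Hence \eqref{ribbon} yields
$$
q^A=q^{l(u)^2}X^*(\sigma_{v,u}^*\sigma_{v,u}\otimes1)X,\qquad q^B=q^{l(u)^2}X^*X.
$$
It follows that $M^{-2}q^B\leq q^A\leq M^2q^B$, where $M=\max(\|\sigma_{v,u}\|,\|\sigma_{v,u}^{-1}\|)$ does not depend on $\alpha$. In other words,
the entire function $Z(z)=q^{zA}q^{-zB}$ satisfies $\|Z(\pm\frac12)\|\leq M$. Its norm depends only on $\mathrm{Re}(z)$, so $\|Z(z)\|\leq M$ on the
strip $|\mathrm{Re}(z)|\leq\frac12$ by the three lines theorem. Cauchy's estimates now bound
$$
Z'(0)=\log(q)(A-B)\qquad\text{and}\qquad Z''(0)=\log(q)^2\bigl((A-B)^2-[A,B]\bigr)
$$
by $2M$ and $8M$, respectively.
\end{proof}

Let us turn to the free quantum groups $O_Q^+$ and $U_Q^+$, with fundamental corepresentation $w$. Their representation theory was determined by
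Banica \cite{BanicaO}, \cite{BanicaU}. We write $|\alpha|$ for the word length with respect to $w$ and $\overline{w}$, and set
\begin{equation}\label{freelength}
l(\alpha)^2=|\alpha|(|\alpha|+2).
\end{equation}
This is a proper length function because $t\mapsto\sqrt{t(t+2)}$ is increasing and concave.

\begin{prop}\label{exfree}
Assume $d(w)>2$. Then $(l,w)$ is admissible for the dual of $O_Q^+$, and $(l,w\oplus\overline{w})$ is admissible for the dual of $U_Q^+$.
\end{prop}

\begin{proof}
Deleting the last letter of $\alpha$ lowers $l(\alpha)^2$ by $2|\alpha|+1\geq l(\alpha)$. This proves the descent condition.

Write $d(w)=q+q^{-1}$ with $0<q<1$. The quantum group $O_Q^+$ is monoidally equivalent to $SU_q(2)$ or to $SU_{-q}(2)$, see \cite{BDRV}. For $SU_q(2)$
the function \eqref{freelength} is a multiple of the one in proposition \ref{exq}. The category of $SU_{-q}(2)$ arises from that of $SU_q(2)$ by changing
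the sign of the associator on triples of odd objects \cite{KW}, and this affects neither $A$ nor $B$.

The irreducible corepresentations for $U_Q^+$ are the words in the letters $w$ and $\overline{w}$. We may assume that $v$ and $u$ are letters and that
$\alpha$ is nonempty. If the word $v\alpha u$ is alternating, then $A$ and $B$ are given by the same elements of the Temperley-Lieb algebra with
parameter $q+q^{-1}$ as for $SU_q(2)$, so the same bounds hold.

Otherwise we cut $v\otimes\alpha\otimes u$ into two tensor factors between two equal adjacent letters. An irreducible summand of the first factor tensored
with an irreducible summand of the second is irreducible, and it is the concatenation of the two words. With $n=|\alpha|$, the word lengths of
$v\otimes\alpha$, $\alpha\otimes u$ and $v\otimes\alpha\otimes u$ therefore act as $n+s$, $n+t$ and $n+s+t$, where $s$ and $t$ are commuting self-adjoint
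unitaries. Thus $[A,B]=0$ and $A-B=2st$.
\end{proof}

For $O_Q^+$ with $u=w$ and $\kappa=0$, labelling $\Irr(G)$ by $\mathbb{N}_0$, we find
\begin{equation}\label{spectrum}
D_{n,n+1}=n+\tfrac32,\qquad D_{n,n-1}=-n-\tfrac12.
\end{equation}
In this case $D$ has compact resolvent already for $\kappa=0$, and its sign is the orientation of the quantum Cayley tree \cite{Vergniouxtree}.
For $SU_q(2)$ it is the Dirac operator of \cite{DLSSV}, up to exchanging left and right.

\section{Compact quantum metric spaces}\label{seccqms}

Let $\Lip$ be a $*$-invariant seminorm on $\CH[G]$ with kernel $\CH1$. It is called a Lip-norm if the metric
$\sup\{|\mu(a)-\nu(a)|\mid\Lip(a)\leq1\}$ induces the $w^*$-topology on the state space of $C^*_\red(G)$. By proposition 1.3 in \cite{OR}, this holds
if the set $\{a\mid\Lip(a)\leq1,\ h(a)=0\}$ is totally bounded in norm.

In this section and the next we fix an admissible pair $(l,u)$ and a constant $\kappa$ as in section \ref{sectriples}. For $k=1,2$
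and $a\in M_n(\CH[G])$ we set $\Lip_k(a)=\|\delta^k(a)\|$. These seminorms are finite by proposition \ref{triple}. They are $*$-invariant and vanish
on $M_n(\CH)$. In our situation Kaad's definition \cite{Kaad} reads as follows.

\begin{definition}\label{defmatrix}
The seminorms $\Lip_k$ make $\CH[G]$ a matrix compact quantum metric space if the following conditions hold, with inequalities valid for all $n$
and all $a\in M_n(\CH[G])$.
\begin{enumerate}
\item[a)] The distance from $a$ to $M_n(\CH)$ is at most $C\Lip_k(a)$.
\item[b)] For every $\varepsilon>0$ there are a unital complete isometry $\iota$ and a unital completely positive map $\Phi$ of finite rank,
from $\CH[G]$ to some operator system, such that $\|\iota(a)-\Phi(a)\|\leq\varepsilon\Lip_k(a)$.
\end{enumerate}
\end{definition}

For $n=1$ these conditions give total boundedness, so they imply that $\Lip_k$ is a Lip-norm. We need two estimates.
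For $a\in M_n(\CH[G])$ let $\|a\|_2=\|h(a^*a)\|^{1/2}$.

\begin{lemma}\label{ltwo}
If $a\in M_n(\CH[G])$ and $h(a)=0$, then $\|a\|_2\leq C\Lip_k(a)$ for $k=1,2$.
\end{lemma}

\begin{proof}
Let $\Omega\in l^2(G)$ be the cyclic vector. If $\kappa>0$, then $D$ restricts to $\kappa L$ on $l^2(G)\otimes\HH_\epsilon$. There we have
$\delta^k(a)\Omega=\kappa^kL^ka\Omega$, and the claim follows from $L\geq2c(1-p_\epsilon)$.

Assume $\kappa=0$, and define $J:\HH_u\to l^2(G)\otimes\HH_u$ by $Je=\Omega\otimes e$. The positive operator $D_0=1\otimes\frac12l_u^2$ commutes
with $a$ and with all $P_{\alpha\beta}$. The range of $J$ is invariant under $D$ and $D_0$, and the two operators agree on it. Hence
$\delta^k(a)J=(D-D_0)^kaJ$. For $\alpha\neq\epsilon$ we have $D_{\alpha\alpha^-}\leq-2c^2$, and so
$$
(D-D_0)^{2k}\geq(2c^2)^{2k}\sum_{\alpha\neq\epsilon}P_{\alpha\alpha^-}.
$$
Applying $\omega$ to the last leg and using lemma \ref{right} c), we obtain
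$$
\Lip_k(a)^2\geq(\id\otimes\omega)\bigl(J^*a^*(D-D_0)^{2k}aJ\bigr)\geq(2c^2)^{2k}d(u)^{-2}\,h(a^*a)
$$
in $M_n(\CH)$.
\end{proof}

\begin{lemma}\label{ims}
Let $\varphi\in C_c^\infty(\mathbb{R})$ be real, and set $\chi_0=\cos\varphi$ and $\chi_1=\sin\varphi$. There is a constant $C$, depending only
on $\varphi$, such that
$$
\Bigl\|\sum_{i=0}^1\chi_i(S)X\chi_i(S)-X\Bigr\|\leq C\min\bigl(\|[S,X]\|,\|[S,[S,X]]\|\bigr)
$$
for all operators $X$ and $S=S^*$ on a finite dimensional Hilbert space.
\end{lemma}

\begin{proof}
Since $\chi_0^2+\chi_1^2=1$, the operator on the left equals $-\frac12\sum_i[\chi_i(S),[\chi_i(S),X]]$. The functions $\chi_0-1$ and $\chi_1$ are smooth
and compactly supported. Fourier inversion and the inequality $\|[e^{itS},Y]\|\leq|t|\|[S,Y]\|$ therefore give $\|[\chi_i(S),Y]\|\leq C\|[S,Y]\|$ for
all $Y$. Using this once gives the first bound. Using it twice, together with $[S,[\chi_i(S),X]]=[\chi_i(S),[S,X]]$, gives the second.
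\end{proof}

\section{Descent and the Lip-norm property}\label{seclip}

For $r>0$ let $q_r=\sum_{l(\alpha)\leq r}p_\alpha$, and let $\mathcal{M}_r=\LH(q_rl^2(G))$. This is a matrix algebra.
For $a\in M_n(\CH[G])$ we write $a_r=q_raq_r$. The next proposition recovers the compression of $a$ to a ball from its compression to a
proportionally smaller ball.

\begin{prop}\label{descent}
There are constants $\theta\in(0,1)$, $r_0\geq1$ and $C$ with the following property. For every $r\geq r_0$ there is a unital completely positive
map $\Psi_r:\mathcal{M}_{\theta r}\to\mathcal{M}_r$ such that
$$
\|\Psi_r(a_{\theta r})-a_r\|\leq C\min\Bigl(\Lip_1(a),\frac{\Lip_2(a)}{r}\Bigr)+\frac{3\|a\|}{r}
$$
for all $n$ and all $a\in M_n(\CH[G])$.
\end{prop}

\begin{proof}
Set
$$
m=\|l_u\|,\qquad\tau=\frac{c}{8(\kappa+c)},\qquad\theta=1-\tau,\qquad r_0=\max(1,m/\tau).
$$
Choose a real function $\varphi\in C_c^\infty(\mathbb{R})$ which equals $\pi/2$ on $[-m,\kappa-c/2]$ and vanishes on $[\kappa-c/4,\infty)$.
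Let $\chi_0,\chi_1$ be as in lemma \ref{ims}, and fix $r\geq r_0$. We call a pair $(\alpha,\beta)$ a move if $l(\alpha)\leq r$,
$\beta\subset\alpha\otimes u$ and $\chi_1(D_{\alpha\beta}/r)\neq0$. We shall use three facts.
\begin{enumerate}
\item[(i)] A move with $l(\alpha)\geq(1-2\tau)r$ satisfies $l(\beta)\leq l(\alpha)$. Indeed,
$$
\tfrac12\bigl(l(\beta)^2-l(\alpha)^2\bigr)\leq(\kappa-c/4)r-\kappa(1-2\tau)r\leq0.
$$
\item[(ii)] A move with $l(\alpha)<(1-2\tau)r$ satisfies $l(\beta)\leq l(\alpha)+m\leq\theta r$.
\item[(iii)] If $\theta r<l(\alpha)\leq r$, then $\chi_1(D_{\alpha\alpha^-}/r)=1$. Indeed, \eqref{lower} and the descent condition give
$-mr\leq D_{\alpha\alpha^-}\leq\kappa r-c\theta r\leq(\kappa-c/2)r$.
\end{enumerate}

Let $X_i$ be the restriction of $\chi_i(D/r)$ to the invariant subspace $q_rl^2(G)\otimes\HH_u$. By (i), (ii) and lemma \ref{right} b), the
operator $RX_1$ maps this subspace into itself. Since $R$ is an isometry, the formula
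$$
T(Y)=(\id\otimes\omega)\bigl(X_0(Y\otimes1)X_0+(RX_1)^*(Y\otimes1)RX_1\bigr)
$$
defines a unital completely positive map $T:\mathcal{M}_r\to\mathcal{M}_r$. We will show that $T$ almost fixes $a_r$, while it pushes the length down.

Since $R$ commutes with $a\otimes1$, we have
$$
(RX_1)^*(a_r\otimes1)RX_1=(RX_1)^*(a\otimes1)RX_1=X_1(a_r\otimes1)X_1.
$$
Moreover $q_r\otimes1$ commutes with $D$, so $\|\delta^k(a_r)\|\leq\Lip_k(a)$. Lemma \ref{ims}, applied to the restriction of $D/r$, yields
\begin{equation}\label{onestep}
\|T(a_r)-a_r\|\leq C\min\Bigl(\frac{\Lip_1(a)}{r},\frac{\Lip_2(a)}{r^2}\Bigr).
\end{equation}

Next we identify a function $f$ on $\{\alpha\mid l(\alpha)\leq r\}$ with $\sum f(\alpha)p_\alpha\in\mathcal{M}_r$. By lemma \ref{right}, $T(f)$ is again
such a function, namely
$$
T(f)(\alpha)=f(\alpha)+\sum_\beta\pi(\alpha,\beta)\,\chi_1(D_{\alpha\beta}/r)^2\,\bigl(f(\beta)-f(\alpha)\bigr),
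$$
where the sum runs over the moves $(\alpha,\beta)$. Take $f(\alpha)=2^{l(\alpha)/c}$ for $l(\alpha)>\theta r$ and $f(\alpha)=0$ otherwise.
By (i) and (ii), no move increases $f$. If $l(\alpha)>\theta r$, then by (iii) the move $(\alpha,\alpha^-)$ has weight at least $p=d(u)^{-2}$,
and $f(\alpha^-)\leq f(\alpha)/2$. Hence $T(f)\leq(1-p/2)f$. The projection $e=q_r-q_{\theta r}$ satisfies $e\leq f\leq2^{r/c}$. So there is a positive
integer $s\leq Cr$ such that
\begin{equation}\label{absorb}
\|T^s(e)\|\leq(1-p/2)^s\,2^{r/c}\leq r^{-2}.
\end{equation}

We now define
$$
\Psi_r(Y)=T^s\bigl(Y+\langle\Omega,Y\Omega\rangle e\bigr)
$$
for $Y\in\mathcal{M}_{\theta r}$. This map is unital and completely positive, and
$$
T^s(a_r)-\Psi_r(a_{\theta r})=T^s\bigl(ea_r+q_{\theta r}a_re-h(a)e\bigr).
$$
By the Cauchy-Schwarz inequality for completely positive maps and \eqref{absorb}, each of the three terms contributes at most $\|a\|/r$.
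Finally, $T$ is completely contractive, so $\|T^s(a_r)-a_r\|\leq s\|T(a_r)-a_r\|$. Together with \eqref{onestep} this gives the assertion.
\end{proof}

The errors in proposition \ref{descent} are summable along geometric sequences of radii. This leads to our main result.

\begin{theorem}\label{main}
Let $G$ be a discrete quantum group with an admissible pair $(l,u)$. Then $\Lip_2(a)=\|[D,[D,a]]\|$ makes $\CH[G]\subset C^*_\red(G)$ a matrix compact
quantum metric space. In particular, $\Lip_2$ is a Lip-norm. More precisely, there are unital completely positive
maps $\Phi_N:\mathcal{M}_N\to\LH(l^2(G))$ for $N\geq r_0$ such that
$$
\|a-h(a)\|\leq C\Lip_2(a),\qquad\|a-\Phi_N(a_N)\|\leq\frac{C}{N}\,\Lip_2(a)
$$
for all $n$ and all $a\in M_n(\CH[G])$. For $a\notin M_n(\CH)$ we also have
\begin{equation}\label{logbound}
\|a-h(a)\|\leq C\Lip_1(a)\log\Bigl(2+\frac{\Lip_2(a)}{\Lip_1(a)}\Bigr).
\end{equation}
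\end{theorem}

\begin{proof}
Let $N\geq r_0$ and $N_j=\theta^{-j}N$. Consider the completely positive contractions
$$
\Psi_{N_j}\circ\cdots\circ\Psi_{N_1}:\mathcal{M}_N\to\mathcal{M}_{N_j}\subset\LH(l^2(G)),
$$
and let $\Phi_N$ be a cluster point of this sequence for pointwise convergence in the weak operator topology. Since $q_{N_j}\to1$ and $a_{N_j}\to a$
strongly, the map $\Phi_N$ is unital, and proposition \ref{descent} gives
\begin{equation}\label{telescope}
\|a-\Phi_N(a_N)\|\leq C\Sigma_N(a)+\frac{C\|a\|}{N},\qquad\Sigma_N(a)=\sum_{j\geq1}\min\Bigl(\Lip_1(a),\frac{\theta^j\Lip_2(a)}{N}\Bigr).
\end{equation}
Here $C$ does not depend on $N$.

None of the claimed inequalities changes if we replace $a$ by $a-h(a)$, so we may assume $h(a)=0$. Fix $N$ so large that the term $C\|a\|/N$
in \eqref{telescope} is at most $\|a\|/2$. Then
$$
\|a\|\leq2\|a_N\|+C\Sigma_N(a).
$$
The compression by $q_N$ annihilates all matrix coefficients of irreducible corepresentations of length greater than $2N$. Thus
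$a_N=\sum_ib_i\otimes q_Nx_iq_N$, where the $x_i\in\CH[G]$ form an orthonormal basis of the finite dimensional space $q_{2N}l^2(G)$, and the
matrices $b_i=h(x_i^*a)$ have norm at most $\|a\|_2$. By lemma \ref{ltwo} we get $\|a_N\|\leq C\min(\Lip_1(a),\Lip_2(a))$ for this fixed $N$.

For every $N\geq r_0$ we have $\Sigma_N(a)\leq C\Lip_2(a)/N$. This proves $\|a\|\leq C\Lip_2(a)$, and inserting this bound in \eqref{telescope} proves the
second inequality. Splitting the series $\Sigma_N(a)$ at the first $j$ with $\theta^j\Lip_2(a)\leq\Lip_1(a)$ proves \eqref{logbound}. The conditions of
definition \ref{defmatrix} now hold, with $\iota$ the inclusion into $\LH(l^2(G))$ and $\Phi(a)=\Phi_N(a_N)$.
\end{proof}

Theorem \ref{intro} follows by combining theorem \ref{main} with propositions \ref{triple}, \ref{excat}, \ref{exq} and \ref{exfree}. The
maps $a\mapsto\Phi_N(a_N)$ factor through matrix algebras and converge pointwise in norm to the inclusion of $C^*_\red(G)$ in $\LH(l^2(G))$.
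So $C^*_\red(G)$ is exact whenever $G$ has an admissible pair.

\section{Single commutators and length operators}\label{secsharp}

In this section $G$ is the dual of a free orthogonal quantum group $O_Q^+$ with fundamental corepresentation $u$ on $\HH$. We assume that $G$ is not
unimodular and that $\dim\HH\geq3$. We let $D$ be the operator \eqref{spectrum}.

Let us recall some facts from \cite{BanicaO}, \cite{VV}. Write $d(u)=q+q^{-1}$ with $0<q<1$. There is an antiunitary $\xi\mapsto\xi^\dagger$ on $\HH$,
with square $\pm1$ and $F\xi^\dagger=(F^{-1}\xi)^\dagger$, such that $t=\sum_iF^{1/2}e_i\otimes e_i^\dagger$ is an invariant vector. Thus
$$
t^*(\xi\otimes\eta)=\langle(F^{1/2}\xi)^\dagger,\eta\rangle.
$$
The irreducible corepresentation $m\in\mathbb{N}_0$ acts on the joint kernel $\HH_m\subset\HH^{\otimes m}$ of the maps $1\otimes t^*\otimes1$. Its quantum
dimension is the $q$-number $[m+1]\asymp q^{-m}$, where $\asymp$ means equality up to factors bounded above and below. The Jones-Wenzl
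projections $\Pi_m$ onto $\HH_m$ satisfy
\begin{equation}\label{jw}
\|(\Pi_{i+s}\otimes1)(1\otimes\Pi_{s+1})-\Pi_{i+s+1}\|\leq Cq^s
\end{equation}
for all $i,s\geq0$, see the appendix of \cite{VV}.

Let $t_r\in\HH^{\otimes2r}$ consist of $r$ nested copies of $t$. For $r\leq\min(i,m)$ and $k=i+m-2r$, consider the intertwiner
$W=\Pi_k(1\otimes t_r^*\otimes1):\HH_i\otimes\HH_m\to\HH_k$. The theta net formula \cite{KL} gives
\begin{equation}\label{theta}
WW^*=\frac{[r]!\,[i-r]!\,[m-r]!\,[k+r+1]!}{[i]!\,[m]!\,[k+1]!}\asymp q^{-r},
\end{equation}
where the estimate follows from $[j]!\asymp q^{-j(j-1)/2}(1-q^2)^{-j}$.

By our assumptions there are unit vectors $f,g\in\HH$ such that $Ff=\lambda^{-1}f$ with $\lambda>1$, $Fg=\mu g$ with $\mu>0$, and $g\perp f,f^\dagger$.
Note that $f\perp f^\dagger$. For $n\geq1$ set
$$
\zeta=f\otimes f^\dagger-(\lambda\mu)^{-1/2}g\otimes g^\dagger,\qquad\xi_n=f^{\otimes(n-1)}\otimes\zeta\otimes(f^\dagger)^{\otimes(n-1)}.
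$$
The formula for $t^*$ shows that $\xi_n\in\HH_{2n}$ and $f^{\otimes m}\in\HH_m$. The vector $\xi_n$ is fixed by the modular matrix. Up to sign, it is also
fixed by reversing the factors and applying $\dagger$ to each of them. Hence the elements
$$
x_n=(q\lambda)^{-n}(u^{\otimes2n})_{\xi_n,\xi_n},\qquad b_M=\sum_{n=1}^M\frac{x_n}{n}
$$
of $\CH[G]$ are self-adjoint, and $h(b_M)=0$. Let $P=\sum_mP_{m,m+1}$ be the positive spectral projection of $D$.

\begin{lemma}\label{blocks}
There are constants $c_0,C>0$ such that $\|b_M\|\geq c_0\log M$ and
$$
\|p_kb_Mp_m\|\leq C\lambda^{-|k-m|/2}\quad(k\neq m),\qquad(k+1)\|p_k[P,b_M]p_m\|\leq C\lambda^{-|k-m|/2}
$$
for all $M$, $k$ and $m$.
\end{lemma}

\begin{proof}
For $|j|\leq n$ define $Y_{n,j}:\HH^{\otimes(n-j)}\to\HH^{\otimes(n+j)}$ by
$$
Y_{n,j}\,\eta=\lambda^{-n/2}(1\otimes t_{n-j}^*)(\xi_n\otimes\eta).
$$
Contracting a letter $f^\dagger$ contributes a factor $\lambda^{1/2}$ to the norm, and contracting a letter $f$ contributes $\lambda^{-1/2}$.
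Hence $\|Y_{n,j}\|\leq C\lambda^{-|j|/2}$. Moreover $Y_{n,j}$ intertwines the modular matrices.

By the fusion rules, $p_kx_np_m$ vanishes unless $k=m+2j$ with $|j|\leq n$ and $s=m-n+j\geq0$. In that case let $X:\HH_m\to\HH_k$ be the restriction
of $\Pi_k(Y_{n,j}\otimes1^{\otimes s})$. Under the identification \eqref{peterweyl} we have
\begin{equation}\label{block}
p_kx_np_m=\gamma\;\overline{X}\otimes X,\qquad\gamma=q^{-n}(WW^*)^{-1}\Bigl(\frac{[m+1]}{[k+1]}\Bigr)^{1/2}\asymp1,
\end{equation}
where $W$ is as in \eqref{theta} with $i=2n$ and $r=n-j$.

We have $Y_{n,0}f^{\otimes n}=\pm f^{\otimes n}$. By \eqref{block}, the expectation of $x_n$ in the unit vector
$\overline{f^{\otimes M}}\otimes f^{\otimes M}$ is therefore at least some $c_0>0$ for all $n\leq M$. This gives the lower bound for $\|b_M\|$.

Let $j\geq1$. The range of $Y_{n,j}\otimes1^{\otimes s}$ consists of tensors beginning with $f^{\otimes(n-1)}\otimes\zeta$. Since $\zeta$ is orthogonal
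to $f\otimes f$ and to $f\otimes g$, these ranges are mutually orthogonal for different $n$. By \eqref{block}, $p_kb_Mp_m$ is thus a compression of a sum
of operators with orthogonal ranges and with norms at most $C\lambda^{-j}/n$. As $\sum n^{-2}<\infty$, we get $\|p_kb_Mp_m\|\leq C\lambda^{-j}$. The
case $j\leq-1$ follows by taking adjoints.

Finally, $P$ acts on $\overline{\HH}_m\otimes\HH_m\otimes\HH$ as $1\otimes\Pi_{m+1}$. By \eqref{jw} and its adjoint, both $\Pi_{k+1}(X\otimes1)$
and $(X\otimes1)\Pi_{m+1}$ differ from
$$
(\Pi_k\otimes1)(Y_{n,j}\otimes\Pi_{s+1})(\Pi_m\otimes1)
$$
by at most $Cq^s\|Y_{n,j}\|$. Hence $\|p_k[P,x_n]p_m\|\leq Cq^s\lambda^{-|j|}$. We have $k=s+n+j\leq s+2n$, so $(k+1)/n\leq s+3$. For fixed $k$ and $m$,
different values of $n$ give different values of $s$. Summing over $n$ we obtain
$$
(k+1)\|p_k[P,b_M]p_m\|\leq C\lambda^{-|j|}\sum_{s\geq0}(s+3)q^s,
$$
which is the last assertion.
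\end{proof}

\begin{theorem}\label{sharp}
Let $G$ be the dual of $O_Q^+$ for a matrix $Q$ of size at least $3$, and assume that $G$ is not unimodular. Then each of the following seminorms gives the
state space of $C^*_\red(G)$ infinite diameter, and hence is not a Lip-norm.
\begin{enumerate}
\item[a)] The norm of the $i$-fold commutator with $L$, for any length function $l$ and any $i\geq1$.
\item[b)] The seminorm $\|[D,a]\|$.
\end{enumerate}
\end{theorem}

\begin{proof}
The elements $b_M$ are self-adjoint, $h(b_M)=0$ and $\|b_M\|\to\infty$. It therefore suffices to show that the seminorms remain bounded on them. For a)
we use $|l(k)-l(m)|\leq l(1)|k-m|$. By lemma \ref{blocks}, the $i$-fold commutator of $L$ with $b_M$ has norm at most
$C\sum_{j\in\mathbb{Z}}|j|^i\lambda^{-|j|}$.

For b), let $L_0$ be the word length operator. By \eqref{spectrum} we have $D=\frac12+(L_0+1)(2P-1)$, so that
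$$
[D,b_M]=[L_0,b_M](2P-1)+2(L_0+1)[P,b_M].
$$
The first term is bounded by a), and the second by the last estimate in lemma \ref{blocks}.
\end{proof}

The proof shows that adding $\kappa L$ to $D$ does not change the conclusion in b). So the number of commutators in theorem \ref{main} cannot be reduced,
and the factor following $\Lip_1(a)$ in \eqref{logbound} cannot be replaced by a constant.

\begin{remark}\label{remtwist}
The twist proposed in \cite{BVZ} does not circumvent theorem \ref{sharp} a). It multiplies the iterated commutator with $L_0$ on both sides by the unbounded
operator which scales $\alpha_{ij}$ by $(d(\alpha)F_i/\dim\HH_\alpha)^{1/2}$. Take $y=u_{f^\dagger,f^\dagger}$. Then $y^n$ is a matrix coefficient of the
irreducible corepresentation $n$, with $\|y^n\|_2^2=\lambda^{-n}/[n+1]$. Every iterated commutator of $L_0$ with $y$ maps $y^n$ to $y^{n+1}$, and the twist
scales $y^n$ by at least $\lambda^{n/2}$. Since $\|y^{n+1}\|_2\asymp\|y^n\|_2$, the twisted seminorm of $y$ is infinite. The same computation applies
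to $SU_q(2)$ for $0<q<1$.
\end{remark}

\end{document}
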